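\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ub}{\overline{u}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short proof of the shallow water expansions\\
for two fluids with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

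\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Duch\^ene's shallow water expansions of the
Dirichlet-to-Neumann and interface operators for two fluid layers with a free
surface and an uneven bottom. The potential in both layers is expanded as one
geometric series. Its remainder is constructed directly at the required
regularity by the Lax--Milgram theorem, applied to a conjugated bilinear form.
This replaces the elliptic regularity theory, the trace estimates and the
separate study of time derivatives. Consistency of the asymptotic models and
convergence of the shallow water model follow. Two Sobolev indices in the
original statement are too small by one half. We show this by a counterexample,
and prove the result with their optimal values.
\end{abstract}

\noindent\textbf{Key words.} Internal waves, free surface, shallow water,
Dirichlet-to-Neumann operator, consistency.

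\noindent\textbf{AMS subject classifications.} 76B55, 35Q35, 35C20, 35J25.

\section{Introduction}

\subsection{General settings}
Consider two layers of ideal fluid in potential motion under gravity, bounded
by a free surface above and an uneven bottom below. Their evolution can be
written in terms of two Dirichlet-to-Neumann operators $G_1,G_2$ and an
interface operator $H$. Long wave models arise when these operators are
expanded in the shallowness parameter $\mu$.

Such models were derived formally by Choi and Camassa~\cite{CC} and by Craig,
Guyenne and Kalisch~\cite{CGK}, among others. Duch\^ene~\cite{D} justified
them, extending the rigid lid analysis of Bona, Lannes and Saut~\cite{BLS}. His
central result is the expansion of $G_1$, $G_2$ and $H$ to first and second
order, with remainders in Sobolev norms
\cite[Propositions 2.2, 2.5 and 2.7]{D}. His proof takes the lower layer from
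Alvarez-Samaniego and Lannes~\cite{AL}, splits the upper potential in two, and
computes correctors in flattened variables. It then estimates tangential
derivatives of the error by induction, recovers vertical derivatives from the
equation, and takes traces. For consistency, the analysis is repeated on the
time-differentiated problem.

Two later simplifications are used here as well. The first is to expand the
layer-mean velocity rather than the normal derivative, as in Lannes'
book~\cite[Chapter~3]{L13} and, for two layers under a rigid lid,
in~\cite{DIT}. The second is the classical idea of generating the expansion by
repeated vertical integration. It appears in the work of Iguchi~\cite{I}, in
Lannes' survey~\cite[\S3.1]{L20}, and in Duch\^ene's memoir~\cite{MM}, which
also treats interfacial waves. These are the closest earlier works. As far as
we know, the existing proofs all rest on a $\mu$-uniform regularity theory, in
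which a variational solution is constructed and its smoothness is then raised.

The present proof does without that theory. We write the two Laplace problems
as one variational equation, with no boundary term at the interface. We
conjugate it by a Fourier multiplier $\lambda+p(\Lambda)$, where $p$ measures
the regularity we want and $\lambda$ is a large constant. The conjugated form
is a small perturbation of the original one. One application of the
Lax--Milgram theorem then gives the existence of the remainder, its regularity,
its uniform bound and its Lipschitz dependence on the data. The last property
takes care of time derivatives. All orders are treated together, and the only
corrector to compute is a quadratic polynomial in $z$.

One statement of~\cite{D} has to be corrected. We recover its expansions of
$G_2$ and $H$ as printed, with some room. Its estimates for $G_1$ are false
with the printed norms of the surface and the interface, each of which needs
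half a derivative more (Proposition~\ref{sharp}). We prove them with exactly
this addition, and with half a derivative less on the other data. The
consistency, convergence and layer-mean results of~\cite{D} are deduced there
from the estimates for $G_1$, and we prove them with the same change of norms.
We do not study whether the evolution equations could restore this half
derivative for solutions.

The rest of Section~1 sets up the equations. Section~\ref{models} contains the
main result, Theorem~\ref{main}, and the consistency of the models.
Section~\ref{conv} concerns convergence and Section~\ref{links} the layer-mean
systems. The elliptic estimate is proved in the Appendix.

\subsection{Notation}
The horizontal variable is $X\in\RR^d$, $d=1,2$, with first component $x$, and
$z$ is the vertical variable. The operators $\nabla$ and $\Delta$ act in $X$,
and $\Lambda=(1-\Delta)^{1/2}$ has symbol $\jp\xi$. We write $|\cdot|_2$ and
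$|\cdot|_{H^r}$ for norms on $\RR^d$, and $\|\cdot\|_2$ for the $L^2$ norm on
$\cS=\RR^d\times(-1,1)$. We set $L^2H^r=L^2((-1,1);H^r(\RR^d))$, while
$L^\infty H^r$ and $W^{1,\infty}H^r$ refer to the time variable.

We use two standard facts for $r>d/2$. The space $H^r$ is an algebra. If $c$ is
a constant, $|a|_{H^r}\le M$ and $c+a\ge1/M$, then
$|(c+a)^{-1}-c^{-1}|_{H^r}\le C(r,M)$.

\subsection{The basic equations}
We use the dimensionless variables of~\cite{D}. The surface, the interface and
the bottom are the graphs of
\[
\eta_1=1+\epsilon_1\zeta_1,\qquad \eta_2=\epsilon_2\zeta_2,\qquad
\eta_3=-1/\delta+\beta b .
\]
The layers are $\Omega_i=\{\eta_{i+1}<z<\eta_i\}$, of thickness
$h_i=\eta_i-\eta_{i+1}$, and $\Omega=\{\eta_3<z<\eta_1\}$. On a graph $z=\eta$
put $\partial_n=\partial_z-\mu\nabla\eta\cdot\nabla$. The potentials solve
\begin{equation}\label{laplace}
\begin{aligned}
(\mu\Delta+\partial_z^2)\phi_i&=0\ \text{ in }\Omega_i,&
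\phi_i&=\psi_i\ \text{ on }z=\eta_i,\\
\partial_n\phi_1&=\partial_n\phi_2\ \text{ on }z=\eta_2,\qquad&
\partial_n\phi_2&=0\ \text{ on }z=\eta_3,
\end{aligned}
\end{equation}
and the operators, whose arguments we omit, are\footnote{The gradient in $H$ is
taken after the trace. This is the meaning of $H$ in the equations and in
Propositions 2.1 and 2.7 of~\cite{D}. Statement numbers refer to the arXiv
version.}
\[
G_i=\partial_n\phi_i|_{z=\eta_i},\qquad H=\nabla(\phi_1|_{z=\eta_2}).
\]
With $\alpha=\epsilon_1/\epsilon_2$ and the density ratio $\gamma$, the full
Euler system is
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\alpha\partial_t\zeta_1=\tfrac1\mu G_1,\qquad
 \partial_t\zeta_2=\tfrac1\mu G_2,\\
&\partial_t\nabla\psi_1+\alpha\nabla\zeta_1
 +\tfrac{\epsilon_2}2\nabla|\nabla\psi_1|^2=\mu\epsilon_2\nabla\cN_1,\\
&\partial_t(\nabla\psi_2-\gamma H)+(1-\gamma)\nabla\zeta_2
 +\tfrac{\epsilon_2}2\nabla(|\nabla\psi_2|^2-\gamma|H|^2)
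 =\mu\epsilon_2\nabla\cN_2,
\end{aligned}\right.
\end{equation}
where
\[
\cN_1=\frac{(\frac1\mu G_1+\nabla\eta_1\cdot\nabla\psi_1)^2}
{2(1+\mu|\nabla\eta_1|^2)},\qquad
\cN_2=\frac{(\frac1\mu G_2+\nabla\eta_2\cdot\nabla\psi_2)^2
-\gamma(\frac1\mu G_2+\nabla\eta_2\cdot H)^2}{2(1+\mu|\nabla\eta_2|^2)}.
\]

Fix $M\ge1$ and assume $0<\mu,1/\delta\le M$. We measure the data
$Y=(\epsilon_1\zeta_1,\epsilon_2\zeta_2,\beta b,\nabla\psi_1,\nabla\psi_2)$ by
\[
|Y|_r=|\epsilon_1\zeta_1|_{H^r}
+|(\epsilon_2\zeta_2,\beta b,\nabla\psi_1,\nabla\psi_2)|_{H^{r+1}},
\]
and let $\bY^r$ be the set where $|Y|_r\le M$ and $h_1,h_2\ge1/M$, with the
distance given by this norm. Unless stated otherwise, the constants $c,C>0$
depend only on $d$, $M$ and the Sobolev indices.

\begin{definition}\label{defO}
We write $R=O_k(\mu^n)$ on $\bY^r$ if the map $Y\mapsto\mu^{-n}R$, from $\bY^r$
to $H^k$, is bounded by $C$ and is $C$-Lipschitz.
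\end{definition}

For $k>d/2$ this notation obeys the usual rules for sums and products.

\subsection{Reduction of the equations}
Let $\phi$ and $\psi$ equal $\phi_i$ and $\psi_i(X)$ in $\Omega_i$. Derivatives
of such functions are taken layer by layer. Set
\begin{gather*}
E=\{w:\ w|_{\Omega_i}\in H^1(\Omega_i)\text{ and vanishes on }z=\eta_i,\ i=1,2\},\\
F=\{\varphi\in H^1(\Omega):\ \varphi=0\text{ on }z=\eta_1\},\qquad
B(w,\varphi)=\int_\Omega\mu\nabla w\cdot\nabla\varphi
+\partial_zw\,\partial_z\varphi .
\end{gather*}
Elements of $E$ may jump at the interface, whereas those of $F$ do not. The
interface terms therefore cancel in Green's formula, and the weak form
of~\eqref{laplace} is
\begin{equation}\label{weak}
\phi-\psi\in E,\qquad B(\phi,\varphi)=0\quad\text{for all }\varphi\in F.
\end{equation}
Let $\ub_i=h_i^{-1}\int_{\eta_{i+1}}^{\eta_i}\nabla\phi\,dz$ be the layer-mean
velocities. Green's formula in $\Omega$ and in $\Omega_2$, with a test function
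of $X$ alone, gives
\begin{equation}\label{flux}
G_1=-\mu\nabla\cdot(h_1\ub_1+h_2\ub_2),\qquad G_2=-\mu\nabla\cdot(h_2\ub_2).
\end{equation}

\section{Asymptotic models}\label{models}

\subsection{Flattening of the domain}
Only the remainder of the expansion will be studied in flat variables. With
$\theta_\pm=\max(\pm\theta,0)$, we parametrize $\Omega$ by $(X,\theta)\in\cS$
through
\[
z=Z(X,\theta)=\theta_+\eta_1+(1-|\theta|)\eta_2+\theta_-\eta_3 ,
\]
and keep the same names for functions. The spaces $E$ and $F$ become
independent of $Y$. With $\nabla^\mu=(\sqrt\mu\nabla,\partial_\theta)$, the
chain rule gives
$\int_\Omega f\,\partial_z\varphi=\int_\cS f\,\partial_\theta\varphi$ and
\[
B(w,\varphi)=\int_\cS P\nabla^\mu w\cdot\nabla^\mu\varphi,\qquad
P=\begin{pmatrix}h_iI_d&-\sqrt\mu\nabla Z\\
-\sqrt\mu\nabla Z^T&(1+\mu|\nabla Z|^2)/h_i\end{pmatrix}
\ \text{ in layer }i .
\]

\begin{proposition}\label{elliptic}
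Let $s>d/2$, $Y\in\bY^{s+2}$ and $f\in L^2H^{s+2}$. There is exactly one
$w\in E$ such that
\begin{equation}\label{problem}
B(w,\varphi)=\int_\cS f\,\partial_\theta\varphi
\quad\text{for all }\varphi\in F.
\end{equation}
The operator $f\mapsto(w,\,w|_{\theta=0^+},\,w|_{\theta=-1})$ maps $L^2H^{s+2}$
to $L^2H^{s+2}\times H^{s+2}\times H^{s+2}$. It has norm at most $C$ and is a
$C$-Lipschitz function of $Y$.
\end{proposition}

The proof is in Appendix~\ref{app}.

\subsection{Asymptotic expansion of the operators}
As in~\cite{D}, set $\cA_i=\nabla\cdot(h_i\nabla\psi_i)$ and
\begin{align*}
\cT[h,\eta]V&=-\tfrac13\nabla(h^3\nabla\cdot V)
+\tfrac12\big(\nabla(h^2\nabla\eta\cdot V)-h^2\nabla\eta\,\nabla\cdot V\big)
+h\nabla\eta\,(\nabla\eta\cdot V),\\
h_1\cD_1&=-\cT[h_1,\eta_2]\nabla\psi_1+\tfrac12h_1^2\nabla\cA_2
+h_1\cA_2\nabla\eta_1,\qquad
h_2\cD_2=-\cT[h_2,\eta_3]\nabla\psi_2,\\
\cH&=h_1\big(\cA_1+\cA_2-\tfrac12h_1\Delta\psi_1
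-\nabla\eta_1\cdot\nabla\psi_1\big).
\end{align*}

\begin{theorem}\label{main}
Let $s>d/2$. On $\bY^{s+2}$ one has
\begin{equation}\label{first}
\begin{aligned}
G_1&=-\mu(\cA_1+\cA_2)+O_s(\mu^2),\qquad& H&=\nabla\psi_1+O_{s+1}(\mu),\\
G_2&=-\mu\cA_2+O_s(\mu^2),& \ub_i&=\nabla\psi_i+O_{s+1}(\mu).
\end{aligned}
\end{equation}
On $\bY^{s+4}$ one has
\begin{equation}\label{second}
\begin{aligned}
G_1&=-\mu(\cA_1+\cA_2)-\mu^2\nabla\cdot(h_1\cD_1+h_2\cD_2)+O_s(\mu^3),\\
G_2&=-\mu\cA_2-\mu^2\nabla\cdot(h_2\cD_2)+O_s(\mu^3),\\
H&=\nabla\psi_1+\mu\nabla\cH+O_{s+1}(\mu^2),\qquad
\ub_i=\nabla\psi_i+\mu\cD_i+O_{s+1}(\mu^2).
\end{aligned}
\end{equation}
The expansions of $G_2$ need no assumption on the upper layer, and hold with
one derivative less on $\zeta_2$.
\end{theorem}

\begin{proof}
We work on $\bY^{s+2n}$ for any $n\ge1$. The theorem concerns $n=1,2$.

\emph{The series.} For a function $f$ on $\Omega$ define
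\[
Qf=\int_{\eta_3}^z\nabla f\,dz',\qquad
Lf=\int_z^{\eta_i}\nabla\cdot Qf\,dz'\quad\text{in }\Omega_i .
\]
Let $\cP^r$ be the class of functions which in each layer are polynomials in
$z$ with coefficients $O_r(1)$. Suppose $\nabla f\in\cP^{r+1}$, with
$s+2\le r\le s+2n$. Since $Q$ involves only $\eta_2$ and $\eta_3$, we have
$Qf\in\cP^{r+1}$, and so $Lf\in\cP^r\cap E$. Starting from
$\nabla\psi\in\cP^{s+2n+1}$, we get $L^j\psi\in\cP^{s+2+2(n-j)}\cap E$ for
$1\le j\le n$.

The field $Qf$ is continuous across the interface and vanishes at the bottom.
Extended by zero, it belongs to $H^1(\{z<\eta_1\})$. Two integrations by parts
give
\[
\int_\Omega\nabla f\cdot\nabla\varphi=\int_\Omega\partial_zQf\cdot\nabla\varphi
=\int_\Omega(\nabla\cdot Qf)\,\partial_z\varphi
=-\int_\Omega\partial_zLf\,\partial_z\varphi
\]
for $\varphi\in C_c^\infty(\{z<\eta_1\})$, hence by density for $\varphi\in F$.
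In other words,
$B(f,\varphi)=\int_\Omega\partial_z(f-\mu Lf)\,\partial_z\varphi$. For
$f=\sum_{j<n}\mu^jL^j\psi$ we have $f-\mu Lf=\psi-\mu^nL^n\psi$, and
$\partial_z\psi=0$. The solution of~\eqref{weak} is therefore
\begin{equation}\label{series}
\phi=\sum_{j=0}^{n-1}\mu^jL^j\psi+\mu^nw,
\end{equation}
where $w$ solves~\eqref{problem} with source $\partial_zL^n\psi$.

\emph{The remainder.} The source is in $\cP^{s+2}$. After the substitution
$z=Z$ it is bounded and Lipschitz in $Y$ with values in $L^2H^{s+2}$. By
Proposition~\ref{elliptic}, in each layer both $\int w\,dz=h_i\int w\,d\theta$
and the lower trace $w|_{z=\eta_{i+1}}$ are $O_{s+2}(1)$. Since $w\in E$,
Leibniz' rule gives
\begin{equation}\label{leibniz}
\int_{\eta_{i+1}}^{\eta_i}\nabla w\,dz
=\nabla\int_{\eta_{i+1}}^{\eta_i}w\,dz+w|_{z=\eta_{i+1}}\nabla\eta_{i+1}.
\end{equation}
Thus $\mu^nw$ contributes $O_{s+1}(\mu^n)$ to $H$ and $\ub_i$.
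By~\eqref{flux}, it contributes $O_s(\mu^{n+1})$ to $G_i$. For $n=1$ this
proves~\eqref{first}.

\emph{The first corrector.} Put $c_1=\cA_2-\nabla\eta_2\cdot\nabla\psi_1$ and
$c_2=-\nabla\eta_3\cdot\nabla\psi_2$. In $\Omega_i$, with $y=z-\eta_{i+1}$,
\[
\nabla\cdot Q\psi=c_i+y\Delta\psi_i,\qquad
L\psi=(h_i-y)c_i+\tfrac12(h_i^2-y^2)\Delta\psi_i .
\]
For $i=1$ and $y=0$ the last expression is $\cH$. Formula~\eqref{leibniz},
applied to $L\psi$, yields
\[
\int_{\eta_{i+1}}^{\eta_i}\nabla L\psi\,dz
=\nabla\big(\tfrac12h_i^2c_i+\tfrac13h_i^3\Delta\psi_i\big)
+\big(h_ic_i+\tfrac12h_i^2\Delta\psi_i\big)\nabla\eta_{i+1}=h_i\cD_i .
\]
This proves~\eqref{second}.

Finally, the rest levels $1,0,-1/\delta$ enter the argument only as bounded
constants. We may thus apply it to the graphs $(\eta_2,\eta_3,\eta_3-1)$ with
Dirichlet data $(\psi_2,0)$. The new lower layer is at rest, so the new $G_1$
is the old $G_2$. As $\eta_2$ is now the surface, the last assertion follows.
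\end{proof}

\begin{remark}
In~\cite{D} one has $s>(d+1)/2$, and the remainders of order $n=1,2$ are
bounded in $H^s$ in terms of
\[
\epsilon_1\zeta_1\in H^{s+2n-1/2},\qquad \epsilon_2\zeta_2\in H^{s+2n+1/2},
\qquad \beta b,\ \nabla\psi_i\in H^{s+2n+3/2}.
\]
For $G_2$ this follows from the last assertion of Theorem~\ref{main}. For $H$
it follows from the theorem with $s-1/2$ in place of $s$. For $G_1$ it is ruled
out by the next proposition, which is not used elsewhere.
\end{remark}

\begin{proposition}\label{sharp}
For $n=1,2$, the uniform $H^s$ bound on the remainder of $G_1$ fails if either
the index $s+2n$ of $\zeta_1$ or the index $s+2n+1$ of $\zeta_2$ is lowered. It
fails even among data in $C_c^\infty$.
\end{proposition}

\begin{proof}
Take $b=\psi_2=0$. For smooth data, \eqref{series} at order $n+1$ shows that
the remainder divided by $\mu^{n+1}$ converges in $H^s$, as $\mu\to0$, to
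$-K_n$, where $K_n=\nabla\cdot\int_{\eta_2}^{\eta_1}\nabla L^n\psi\,dz$. It
suffices to make $K_n$ unbounded. Let $g=N^{-k}\chi(X)\cos(Nx)$, with $k>0$ and
$0\ne\chi\in C_c^\infty$. As $N\to\infty$, $g$ is bounded in $H^k$ and tends to
zero uniformly. Consider the following two choices, in which
$\psi_1\in C_c^\infty$ is fixed and the formulas hold near
$\operatorname{supp}\chi$:
\[
\begin{array}{c|c|c|c|c}
(\eta_1,\eta_2)&\psi_1&L\psi&\text{linear part of }K_1
&\text{linear part of }K_2\\ \hline
(1+g,\,0)&x^2/2&(\eta_1^2-z^2)/2&\Delta g&\Delta^2g/3\\
(1,\,g)&x&-(1-z)\partial_xg&-\Delta\partial_xg/2&-5\Delta^2\partial_xg/24
\end{array}
\]
Up to a function independent of $N$, $K_n$ is a polynomial in $g$ and its
derivatives. Each monomial carries $\nu$ derivatives in total, with $\nu=2n$ in
the first case and $\nu=2n+1$ in the second. In $H^s$, the linear part has
exact order $N^{s+\nu-k}$ and the other monomials are $O(N^{s+\nu-2k})$. Hence
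$|K_n|_{H^s}\to\infty$ if $k<s+\nu$.
\end{proof}

\subsection{Consistency of the models}
We recall the three models of~\cite{D}, with the abbreviations
\[
\cE_1(u)=\partial_tu+\alpha\nabla\zeta_1+\tfrac{\epsilon_2}2\nabla|u|^2,\qquad
\cE_2(u)=\partial_tu+(1-\gamma)\nabla\zeta_2+\gamma\alpha\nabla\zeta_1
+\tfrac{\epsilon_2}2\nabla|u|^2 .
\]

\paragraph{The shallow water/shallow water system.} It reads
\begin{equation}\label{SW}
\alpha\partial_t\zeta_1+\cA_1+\cA_2=0,\qquad \partial_t\zeta_2+\cA_2=0,\qquad
\cE_i(\nabla\psi_i)=0\quad(i=1,2).
\end{equation}

\paragraph{The Boussinesq/Boussinesq systems.} Here the bottom is flat. Given
real numbers $a_1,a_2,b_1$, the unknown velocities are
\begin{equation}\label{ui}
u_1=\nabla\psi_1-\mu\Delta\big(b_1\nabla\psi_1
+\tfrac{a_1}\delta\nabla\psi_2\big),\qquad
u_2=\nabla\psi_2-\mu\tfrac{a_2}{\delta^2}\Delta\nabla\psi_2,
\end{equation}
and the equations are
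\begin{equation}\label{BB}
\left\{\begin{aligned}
&\alpha\partial_t\zeta_1+\nabla\cdot(h_1u_1+h_2u_2)
+\mu\Delta\nabla\cdot\Big(\tfrac{1+3b_1}3u_1
+\big(\tfrac{1+2a_1}{2\delta}+\tfrac{1+3a_2}{3\delta^3}\big)u_2\Big)=0,\\
&\partial_t\zeta_2+\nabla\cdot(h_2u_2)
+\mu\tfrac{1+3a_2}{3\delta^3}\Delta\nabla\cdot u_2=0,\\
&\cE_1(u_1)+\mu\Delta\partial_t\big(b_1u_1+\tfrac{a_1}\delta u_2\big)=0,\\
&\cE_2(u_2)+\mu\Delta\partial_t\big((\tfrac{a_2}{\delta^2}
-\tfrac\gamma\delta)u_2-\tfrac\gamma2u_1\big)=0.
\end{aligned}\right.
\end{equation}

\paragraph{The higher order system.} It reads
\begin{equation}\label{HO}
\left\{\begin{aligned}
&\alpha\partial_t\zeta_1+\cA_1+\cA_2+\mu\nabla\cdot(h_1\cD_1+h_2\cD_2)=0,\\
&\partial_t\zeta_2+\cA_2+\mu\nabla\cdot(h_2\cD_2)=0,\qquad
\cE_i(\nabla\psi_i)=\mu\cF_i\quad(i=1,2),
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
\cF_1=\epsilon_2\nabla\cN_1^0,\qquad
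\cF_2=\gamma\partial_t\nabla\cH
+\epsilon_2\nabla\big(\gamma\nabla\psi_1\cdot\nabla\cH
+\cN_2^0+\gamma\cN_1^0\big),\\
\cN_1^0=\tfrac12(\nabla\eta_1\cdot\nabla\psi_1-\cA_1-\cA_2)^2,\quad
\cN_2^0=\tfrac12(\nabla\eta_2\cdot\nabla\psi_2-\cA_2)^2
-\tfrac\gamma2(\nabla\eta_2\cdot\nabla\psi_1-\cA_2)^2 .
\end{gather*}

From now on $\gamma,\epsilon_2,|a_1|,|a_2|,|b_1|\le M$. A solution
of~\eqref{euler} on $[0,T]$ is \emph{of class $\bY^r$} if $t\mapsto Y(t)$ is an
$M$-Lipschitz map into $\bY^r$.

\begin{proposition}\label{consistency}
Let $s>d/2$, and measure residuals in $L^\infty H^s$.
\begin{enumerate}
\item[(i)] A solution of class $\bY^{s+2}$ satisfies~\eqref{SW} with a residual
at most $C\mu$.
\item[(ii)] A solution of class $\bY^{s+4}$ satisfies~\eqref{HO} with a
residual at most $C\mu^2$.
\item[(iii)] Suppose in addition that the regime is that of Boussinesq:
$\beta=0$, and $\epsilon_2$, $|\epsilon_1\zeta_1|_{W^{1,\infty}H^{s+4}}$,
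$|\epsilon_2\zeta_2|_{W^{1,\infty}H^{s+5}}$ are at most $M\mu$. Then the
solution satisfies~\eqref{BB} with a residual at most $C\mu^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By composition of Lipschitz maps, a term $O_k(\mu^n)$ evaluated along the
solution is bounded by $C\mu^n$ in $W^{1,\infty}H^k$. The first two equations
of~\eqref{SW} and~\eqref{HO} come directly from Theorem~\ref{main}. With
$K=H-\nabla\psi_1$, the last two equations of~\eqref{euler} are equivalent to
\begin{align*}
\cE_1(\nabla\psi_1)&=\mu\epsilon_2\nabla\cN_1,\\
\cE_2(\nabla\psi_2)&=\gamma\partial_tK
+\gamma\epsilon_2\nabla\big(\nabla\psi_1\cdot K+\tfrac12|K|^2\big)
+\mu\epsilon_2\nabla(\cN_2+\gamma\cN_1).
\end{align*}

(i) We have $K=O_{s+1}(\mu)$. Each $\cN_i$ is a combination of terms
$W^2/(1+\mu|\nabla\eta_i|^2)$, where $W=\mu^{-1}G_i+\nabla\eta_i\cdot V$ and
$V$ is $\nabla\psi_i$ or $H$. By~\eqref{first}, $W$ is bounded in $H^s$.
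By~\eqref{euler}, $\epsilon_2W=\partial_t\eta_i+\epsilon_2\nabla\eta_i\cdot V$,
which is bounded in $H^{s+1}$. Since
$\epsilon_2\nabla(W^2)=2W\nabla(\epsilon_2W)$, the terms
$\epsilon_2\nabla\cN_i$ are bounded in $H^s$.

(ii) Now $K=\mu\nabla\cH+O_{s+1}(\mu^2)$. Moreover, \eqref{first} with $s+2$ in
place of $s$ gives $\cN_i=\cN_i^0+O_{s+1}(\mu)$. Insert these in the two
equations above.

(iii) In the terms of~\eqref{HO} that carry a factor $\mu$, replace each
$\eta_i$ by its rest level and drop the multiples of $\epsilon_2$. This costs
$C\mu^2$ and gives~\eqref{BB} with $a_1=a_2=b_1=0$. Substituting~\eqref{ui} in
the general system~\eqref{BB} returns this special case, up to terms with a
factor $\mu^2$, $\mu\epsilon_2$ or $\mu\epsilon_i\zeta_i$. These terms contain
at most five derivatives of $\nabla\psi_i$ or four of $\partial_t\nabla\psi_i$,
so they are bounded by $C\mu^2$.
\end{proof}

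\section{Convergence results}\label{conv}
The passage from consistency to convergence is the classical one, and we
follow~\cite{D}. It uses the standard theory of symmetrizable hyperbolic
systems; see~\cite{K} and~\cite[Chapters 2 and 10]{BS}.

\begin{lemma}\label{hyp}
Let $A_j$ and $S$ be smooth matrix functions with $S$ and $SA_j$ symmetric. Let
$s>d/2$, let $U_*$ be constant, and assume
$|U_*|+|U_0-U_*|_{H^{s+1}}\le M'$ and $S(U_0)\ge1/M'$. There are $T',C'>0$,
depending only on $M'$, $s$ and the matrices, such that
\[
\partial_t\tilde U+\sum_jA_j(\tilde U)\partial_j\tilde U=0,\qquad
\tilde U(0)=U_0,
\]
has a unique solution in $U_*+C([0,T'];H^{s+1})$, and
$|\tilde U-U_*|_{H^{s+1}}\le C'$. Moreover, every
$R\in L^\infty H^{s+1}\cap W^{1,\infty}H^s$ with $R(0)=0$ satisfies, for
$t\le T'$,
\[
|R(t)|_{H^s}\le C'\int_0^t
\Big|\partial_tR+\sum_jA_j(\tilde U)\partial_jR\Big|_{H^s}dt' .
\]
\end{lemma}

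Let $\beta=0$ and $0<\gamma<1$. Put $U=(h_1,h_2,V_1,V_2)$ with
$V_i=\epsilon_2\nabla\psi_i$, and $(\rho_1,\rho_2)=(\gamma,1)$. In terms of the
energy
\[
e(U)=\tfrac12\big(\gamma h_1|V_1|^2+h_2|V_2|^2+\gamma h_1^2+h_2^2\big)
+\gamma h_1h_2,
\]
system~\eqref{SW} becomes
\begin{equation}\label{ham}
\rho_i\partial_th_i+\nabla\cdot(\partial_{V_i}e)=0,\qquad
\rho_i\partial_tV_i+\nabla(\partial_{h_i}e)=0 .
\end{equation}
Its matrices are $A_j=\Sigma_jS$, with $S=e''$ and $\Sigma_j$ constant and
symmetric. So $S$ is a symmetrizer; it is the one used in~\cite{D}. Taking the
Schur complement of the velocity block shows that $S(U)>0$ when
\begin{equation}\label{hypcond}
|V_i|^2<h_i\quad(i=1,2),\qquad (h_1-|V_1|^2)(h_2-|V_2|^2)>\gamma h_1h_2 .
\end{equation}
The rest state satisfies~\eqref{hypcond}. Hence, if $U(0)$ satisfies it on
$\RR^d$, then $S(U(0))\ge c_*$ for some $c_*>0$.

\begin{proposition}
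Let $s>d/2$, and let $U$ come from a solution of~\eqref{euler} of class
$\bY^{s+2}$ on $[0,T]$, with $U(0)$ satisfying~\eqref{hypcond}. There are
$T',C>0$, depending only on $d,s,M,\gamma,c_*$, such that the solution
$\tilde U$ of~\eqref{ham} with $\tilde U(0)=U(0)$ exists on $[0,T']$ and
\[
|U(t)-\tilde U(t)|_{H^s}\le C\epsilon_2\mu\qquad\text{for }0\le t\le\min(T,T').
\]
\end{proposition}

\begin{proof}
Lemma~\ref{hyp} provides $\tilde U$. By Proposition~\ref{consistency}(i), $U$
solves the same system with a residual $r$ such that
$|r|_{H^s}\le C\epsilon_2\mu$. The difference $R=U-\tilde U$ satisfies
\[
\partial_tR+\sum_jA_j(\tilde U)\partial_jR
=r-\sum_j\big(A_j(U)-A_j(\tilde U)\big)\partial_jU .
\]
The right side has $H^s$ norm at most $C(\epsilon_2\mu+|R|_{H^s})$. The
estimate of Lemma~\ref{hyp} and Gronwall's inequality conclude the proof.
\end{proof}

\section{Links to other models}\label{links}
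Theorem~\ref{main} also justifies the layer-mean systems
of~\cite{CC} and~\cite[\S4.2]{D}. Their mass equations
$\partial_th_i+\epsilon_2\nabla\cdot(h_i\ub_i)=0$ hold exactly,
by~\eqref{flux}.

\begin{proposition}
In the three cases of Proposition~\ref{consistency}, and with the same bounds
on the residuals, the layer-mean velocities satisfy respectively:
\begin{enumerate}
\item[(i)] $\cE_i(\ub_i)=0$;
\item[(ii)] $\cE_i(\ub_i)=\mu\big(\cF_i+\partial_t\cD_i
+\epsilon_2\nabla(\ub_i\cdot\cD_i)\big)$, where $\ub_j$ replaces
$\nabla\psi_j$ in $\cF_i$ and $\cD_i$;
\item[(iii)] system~\eqref{BB} with $a_1=-1/2$ and $a_2=b_1=-1/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Insert the expansions of $\ub_i$ in $\cE_i(\ub_i)$. This gives (i), and also
(ii) before the replacement. On $\bY^{s+4}$, \eqref{first} gives
$\ub_j-\nabla\psi_j=O_{s+3}(\mu)$. The expressions $\cD_i$, $\nabla\cH$ and
$\cN_i^0$ contain at most two derivatives of the velocities, so the replacement
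changes them by $O_{s+1}(\mu)$. This proves (ii). In case (iii), $\ub_i$
differs from the velocity~\eqref{ui} by at most $C\mu^2$ in
$W^{1,\infty}H^{s+1}$ and $C\mu$ in $W^{1,\infty}H^{s+3}$. The residual
of~\eqref{BB} therefore changes by at most $C\mu^2$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{elliptic}}\label{app}
Put $\sigma=s+2$, and give $E$ and $F$ the Hilbert norm $\|\nabla^\mu v\|_2$.
Integration in $\theta$ from the level where $v$ vanishes shows that, in either
space,
\begin{equation}\label{poincare}
\sup_\theta|v(\theta)|_2+\|\sqrt\mu\,\Lambda v\|_2\le C\|\nabla^\mu v\|_2 .
\end{equation}

\paragraph{Step 1.} \emph{Coercivity.}
For $\Theta=(\Theta',\Theta'')\in\RR^d\times\RR$ we have
$h_iP\Theta\cdot\Theta=|h_i\Theta'-\sqrt\mu\,\Theta''\nabla Z|^2+|\Theta''|^2$,
so that $c\le P\le C$. For $N>0$, the formula
\[
(Jv)(\theta)=v(|\theta|)+N\,\mathbf 1_{\theta<0}\,v(\theta)
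\]
defines an isomorphism $J:E\to F$. Let $n_\pm$ be the $L^2$ norm of
$\nabla^\mu v$ on $\{\pm\theta>0\}$. For $N$ large in terms of $c$ and $C$,
\[
B(v,Jv)\ge c\,n_+^2+cN\,n_-^2-C\,n_+n_-\ge\tfrac c2\|\nabla^\mu v\|_2^2 .
\]
This proves uniqueness. It also gives $c_0>0$ such that $B'(\cdot,J\cdot)$ is
uniformly coercive for all bilinear forms $B'$ on $E\times F$ with
$\|B'-B\|\le c_0$. By the Lax--Milgram theorem, $v\mapsto B'(v,\cdot)$ is then
an isomorphism $E\to F^*$ whose inverse has norm at most $C$.

\paragraph{Step 2.} \emph{A multiplier that almost commutes with functions.}
For $\tau\in[0,1]$ and $\lambda\ge1$ let
\[
p(\rho)=\frac{\rho^\sigma}{1+\tau\rho},\qquad m=\lambda+p(\Lambda).
\]
We claim that multiplication by a function $a(X)$ satisfies
\begin{equation}\label{comm}
\|m\,a\,m^{-1}-a\|_{L^2\to L^2}\le C\lambda^{-1/\sigma}|p(\Lambda)a|_2 .
\end{equation}
On $[1,\infty)$ the function $q(\rho)=p(\rho)/\rho$ is increasing, with
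$q(2\rho)\le2^\sigma q(\rho)$ and $0\le p'\le\sigma q$. The mean value theorem
gives
\[
|p(\jp\xi)-p(\jp{\xi'})|
\le\sigma\jp{\xi-\xi'}\,q\big(\jp{\xi-\xi'}+\jp{\xi'}\big)
\le C\big(p(\jp{\xi-\xi'})+\jp{\xi-\xi'}\,q(\jp{\xi'})\big).
\]
Since $q(\rho)\ge\rho^s/2$ and $s>d/2$, we have
$|\widehat g|_{L^1}\le C|q(\Lambda)g|_2$ for every $g$. By Young's convolution
inequality,
\[
|[m,a]g|_2\le C\big(|p(\Lambda)a|_2\,|\widehat g|_{L^1}
+|\widehat{\Lambda a}|_{L^1}\,|q(\Lambda)g|_2\big)
\le C|p(\Lambda)a|_2\,|q(\Lambda)g|_2 .
\]
Finally,
$q/(\lambda+p)\le\min(\rho^{-1},\rho^{\sigma-1}/\lambda)\le\lambda^{-1/\sigma}$,
so $|q(\Lambda)g|_2\le\lambda^{-1/\sigma}|mg|_2$. This proves~\eqref{comm}.

\paragraph{Step 3.} \emph{Conjugation.}
Take $\tau=\kappa\sqrt\mu\,\theta_+$, with $0<\kappa\le M^{-1/2}$. The entries
of $P$ are polynomials in $h_i$, $1/h_i$ and $\sqrt\mu\nabla Z$. For each
$\theta$, each of these three is a constant plus a function $a$ with
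$|p(\Lambda)a|_2\le C/\kappa$. Indeed, the only term not bounded in $H^\sigma$
is $\sqrt\mu\,\theta_+\nabla\eta_1=\kappa^{-1}\tau\nabla\eta_1$, and
$\tau\rho\,p(\rho)\le\rho^\sigma$. Conjugation by $m$ respects products,
so~\eqref{comm} gives
\[
\|mPm^{-1}-P\|_{L^2(\cS)\to L^2(\cS)}\le C_\kappa\lambda^{-1/\sigma}.
\]
Applied to differences, \eqref{comm} also shows that $mPm^{-1}$ is a
$C_\kappa$-Lipschitz function of $Y$.

The multiplier $\ell=m^{-1}\partial_\theta m$ has symbol at most
$\kappa\sqrt\mu\jp\xi$ in modulus. Hence
$\|\ell v\|_2\le C\kappa\|\nabla^\mu v\|_2$ by~\eqref{poincare}. Set
$\nabla^\mu_\pm=(\sqrt\mu\nabla,\partial_\theta\pm\ell)$ and
\[
B_m(v,\chi)=\int_\cS(mPm^{-1})\nabla^\mu_-v\cdot\nabla^\mu_+\chi,
\qquad (v,\chi)\in E\times F .
\]
Then $\|B_m-B\|\le C\kappa+C_\kappa\lambda^{-1/\sigma}$. Fix $\kappa$ small and
then $\lambda$ large, depending only on $d,s,M$, so that this is at most $c_0$.

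\paragraph{Step 4.} \emph{Conclusion.}
We have $\|mf\|_2\le C\|f\|_{L^2H^\sigma}$. By Step~1 there is a unique
$v\in E$ with
\[
B_m(v,\chi)=\int_\cS(mf)\,(\partial_\theta+\ell)\chi
\quad\text{for all }\chi\in F .
\]
The operator $f\mapsto v$ is bounded by $C$. It is $C$-Lipschitz in $Y$,
because $B_m$ is Lipschitz in $Y$ and has a uniformly bounded inverse.

The symbols of $m^{-1}$ and $\partial_\theta(m^{-1})=-\ell m^{-1}$ are bounded,
and $m$ is continuous in $\theta$. So $m^{-1}$ maps each of $E$ and $F$ into
itself, and
\[
m^{-1}\nabla^\mu_-v=\nabla^\mu(m^{-1}v),\qquad
\nabla^\mu_+(m^{-1}\varphi)=m^{-1}\nabla^\mu\varphi .
\]
Taking $\chi=m^{-1}\varphi$ shows that $w=m^{-1}v$ solves~\eqref{problem}.
Since $\rho^\sigma/(\lambda+p)\le1+\tau\rho$, we have for each $\theta$
\[
|w(\theta)|_{H^\sigma}\le|v(\theta)|_2
+\kappa\,\theta_+|\sqrt\mu\,\Lambda v(\theta)|_2 ,
\]
where the last term is absent at $\theta=0^+$ and $\theta=-1$.
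By~\eqref{poincare}, the map
$v\mapsto(w,w|_{\theta=0^+},w|_{\theta=-1})$ is bounded from $E$ to
$L^2H^\sigma\times H^\sigma\times H^\sigma$. It does not depend on $Y$, and the
proposition follows.\qed

\begin{remark}
The dependence of $m$ on $\theta$ serves only to reach the optimal index at the
surface. With one more derivative on $\zeta_1$, as in the one-layer estimates
of~\cite{L13} recalled in~\cite[\S3.1]{DIT}, one can take
$m=\lambda+\Lambda^\sigma$ and $\ell=0$.
\end{remark}

\begin{remark}
The devices combined here come from other settings. The reflection in Step~1 is
the $T$-coercivity argument for transmission problems~\cite{BCZ}. Step~2 rests
on an elementary variant of the Kato--Ponce inequality~\cite{KP}. Conjugation
by a slowly varying weight is the method of Combes and Thomas~\cite{CT}, used
here in the frequency variable. A multiplier depending on depth also appears in
the regularizing diffeomorphisms of~\cite{L05}, where it acts on the change of
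variables.
\end{remark}

\end{document}
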